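\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Vlasov-Fokker-Planck limit]{A short proof of the mean-field limit for Vlasov-Fokker-Planck equations with singular forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bresch, Jabin and Soler on the mean-field limit of stochastic second order systems with a repulsive force in $L^p$, $p>1$. The weighted $L^q$ norms of all the marginals are summed into one function of time and of the exponent in the weight. This function satisfies a transport inequality with constant speed. A single integration along characteristics then gives both the bounds uniform in the number of particles and the uniqueness of the limit, without iterating the BBGKY hierarchy.
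\end{abstract}

\maketitle

\section{Introduction}

Vlasov equations are expected to describe large systems of weakly interacting particles, but this is hard to prove when the force is singular. For repulsive forces with noise on the velocities, Bresch, Jabin and Soler~\cite{BJS} obtained the limit for forces that merely lie in some $L^p$ with $p>1$. This note proves their theorem by reducing the whole BBGKY hierarchy to one scalar inequality.

The particles have positions in the torus $\Pi^d=\R^d/\Z^d$ and velocities in $\R^d$. They move according to
\begin{equation}\label{particles}
dX_i=V_i\,dt,\qquad dV_i=\frac1N\sum_{j\neq i}K(X_i-X_j)\,dt+\sigma\,dW_i,
\end{equation}
with $\sigma>0$ and independent Wiener processes $W_i$. Throughout, $K=-\nabla\phi$ with $\phi$ even and nonnegative. The example to keep in mind is the planar Coulomb potential $\phi\simeq-\ln|x|$, whose force just fails to be square integrable. As $N\to\infty$, the law of one particle should solve
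\begin{equation}\label{vfp}
\partial_tf+v\cdot\nabla_xf+(K\star\rho)\cdot\nabla_vf=\nu\,\Delta_vf,
\qquad \rho=\int_{\R^d}f\,dv,\quad \nu=\frac{\sigma^2}{2}.
\end{equation}

For Lipschitz forces this limit is classical~\cite{BH,Dob,Szn}. Earlier results for rougher forces without cutoff cover the Coulomb force in dimension one~\cite{HS}, mild singularities without noise~\cite{HJ}, bounded forces~\cite{JW} and exponentially integrable forces~\cite{La}.

More recently, the duality method of~\cite{BDJ} has treated forces in $L^2$ of any sign, for initial laws close to a product. A short proof of such a result, with no hierarchy, is given in~\cite{Ng}. The works~\cite{DJ2,NN} go some way below $L^2$, without reaching every $p>1$. The estimates of~\cite{BJS} are adapted to correlation functions in~\cite{DJ1}, and they are an input to the derivation of the three-dimensional Vlasov-Poisson-Fokker-Planck system in~\cite{FW}; see also~\cite{JiWu} for Riesz forces. As far as we know, the original argument has remained the only proof of the general theorem.

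That argument bounds the marginals $f_{k,N}$ in $L^q$ with a weight $e^{\lambda e_k}$, where $e_k$ is the energy of $k$ particles. It faces two losses. First, diffusion degrades the weight, which is compensated by a time-dependent $\lambda$. Second, order $k$ is coupled to order $k+1$ with a factor $k$. This is handled by iterating up to order $N$, summing a binomial series, and closing with a separate estimate on the $N$-particle law. The iteration is then run again to identify the limit.

Our observation is that both losses cost at most a factor $e_k$, that is, one derivative in the exponent of the weight. As a result, the sum
\[
Z(t,\mu)=\sum_kr^k\int|f_{k,N}(t)|^q\,e^{\mu e_k}
\]
satisfies
\[
Z(t,\mu)\leq Z(0,\mu)+c\int_0^t\partial_\mu Z(s,\mu)\,ds,
\]
with $c$ independent of $N$. In other words, the time primitive of $Z$ is a subsolution of a transport equation with speed $c$. This replaces the time-dependent weight, both iterations and the separate $N$-particle estimate. The underlying energy estimate reduces to completing one square.

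We take from~\cite{BJS} the weighted norms, the H\"older inequality~\eqref{holder1}, and the scheme of compactness followed by uniqueness. Everything we use is proved below. Absorbing the lost derivative by the diffusion goes back to~\cite{La,JPS}. Generating functions and characteristics are used for other mean-field hierarchies in~\cite{Wang,KJ}. Letting one scale of weights carry both the velocity decay and the number of particles is the idea of the Cauchy-Kovalevskaya proofs of Lanford's bounds, see~\cite{Uk} and~\cite[Chapter~5]{GST}.

Section~\ref{results} states the theorem and the stability estimate behind it. It also points out two places where we follow the proof in~\cite{BJS} rather than the printed wording of its statement. Section~\ref{proofs} contains the proofs.

\section{Main results}\label{results}

\subsection{The mean-field limit}
We write $D=\Pi^d\times\R^d$ and $z_i=(x_i,v_i)$. On $D^k$, the symbols $|v|^2$ and $\Delta_v$ involve all $k$ velocities, and we set
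\begin{equation}\label{Lk}
\begin{split}
L_k&=\sum_{i\leq k}v_i\cdot\nabla_{x_i}+\frac1N\sum_{i\neq j\leq k}K(x_i-x_j)\cdot\nabla_{v_i},\\
e_k&=k+|v|^2+\frac1N\sum_{i\neq j\leq k}\phi(x_i-x_j).
\end{split}
\end{equation}
The joint law of~\eqref{particles} solves the Liouville equation
\begin{equation}\label{liouville}
\partial_tf_N+L_Nf_N=\nu\,\Delta_vf_N,
\end{equation}
and its marginals are $f_{k,N}=\int f_N\,dz_{k+1}\cdots dz_N$. By a smooth solution of~\eqref{vfp} we mean a classical solution that is a probability density at each time, with $f$ and $K\star\rho$ bounded.

\begin{theorem}[Bresch, Jabin and Soler]\label{main}
Let $p>1$ and $2\leq q<\infty$ with $1/p+1/q\leq1$. Assume that $K\in L^p(\Pi^d)$ and that $\Theta=\int_{\Pi^d}e^{\theta\phi}$ is finite for some $\theta>0$. Let $f_N$ be entropy solutions of~\eqref{liouville}, as defined in subsection~\ref{entropysec}, such that
\begin{equation}\label{data}
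\|f^0_{k,N}\|_{L^\infty}\leq M^k,\qquad
\int_{D^k}e^{\beta|v|^2}f^0_{k,N}\leq V^k\qquad\text{for all }k\leq N.
\end{equation}
Assume that $f^0_{k,N}\rightharpoonup(f^0)^{\otimes k}$ weakly in $L^1$ for each $k$.

There is a time $T^*\in(0,1]$, depending only on $M$, $V$, $\|K\|_{L^p}$ and the fixed parameters $d,\sigma,q,\theta,\Theta,\beta,\lambda_0$, with the following property. If $T\leq T^*$ and $f$ is a smooth solution of~\eqref{vfp} on $[0,T]$ with initial value $f^0$, then for every $k$
\[
f_{k,N}\rightharpoonup f^{\otimes k}\quad\text{weakly in }L^q([0,T]\times D^k).
\]
\end{theorem}

The planar Coulomb potential satisfies the assumptions for any $p<2$ and small $\theta$. The theorem therefore contains the derivation of the Vlasov-Poisson-Fokker-Planck system in dimension two.

On the following two points, Theorem~\ref{main} states what the argument of~\cite{BJS} establishes, which differs from the statement printed there. We do not prove the literal version of either point, and we know of no argument that does.

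\smallskip
$\bullet$ {\em Gaussian moments.} The statement in~\cite{BJS} displays the moment bound for $f_N$ only, while Step~2 of its proof uses it for each initial marginal, as in~\eqref{data}. For products and mixtures of products, the first bound implies the others by Jensen's inequality. In general it does not. Take $K=0$ and a product of Maxwellians, and shift the velocity of one particle, chosen at random, by a vector of length $\sqrt N$. All the printed hypotheses hold for small $\beta$, yet $\int|f^0_{1,N}|^qe^{\lambda|v|^2}\gtrsim N^{-q}e^{\lambda N}$. The weighted bounds on which both proofs rest then fail at $t=0$. On the other hand, we do not need the moment bound $V^N$ that~\cite{BJS} assumes at positive times.

\smallskip
$\bullet$ {\em Dependence on $q$.} The time $T^*$ depends on $q$, both here and in Step~2 of the proof in~\cite{BJS}, although $q$ is not listed in the statement there. For the convergence of the marginals as measures, the single choice $q=\max(2,p/(p-1))$ suffices.

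\subsection{The stability estimate}
For a function $g$ on $D^{k+1}$ and $i\leq k$, let
\[
B_ig=\int_DK(x_i-x_{k+1})\,g\,dz_{k+1}.
\]
Integrating~\eqref{liouville} and using symmetry, we see that $F_k=f_{k,N}$ solves the BBGKY hierarchy
\begin{equation}\label{hierarchy}
\partial_tF_k+L_kF_k=\sum_{i\leq k}\nabla_{v_i}\cdot\Big(\nu\,\nabla_{v_i}F_k-\Big(1-\frac kN\Big)B_iF_{k+1}\Big),
\end{equation}
with $F_{N+1}=0$. We also allow $N=\infty$, reading $1/N=0$ in~\eqref{Lk} and~\eqref{hierarchy}. This is the Vlasov hierarchy, which is solved by $F_k=f^{\otimes k}$. In both cases, given $r>0$, we define
\[
Z(t,\mu)=\sum_{1\leq k\leq N}r^k\int_{D^k}|F_k(t)|^q\,e^{\mu e_k}.
\]

\begin{proposition}\label{stability}
Let $K,\phi,p,q$ be as in Theorem~\ref{main}. Given $r,\lambda>0$, set
\[
c_1=8\sigma^2\lambda^2+\frac{q^2}{\sigma^2},\qquad
c_2=\Big(\frac{\pi q}{\lambda}\Big)^{\frac{d(q-1)}2}\|K\|_{L^p}^q,\qquad
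c=c_1\Big(1+\frac{c_2}{r}\Big),
\]
and let $T\leq\min(1,\lambda/c)$. Assume one of the following.
\begin{itemize}
\item[(a)] $N<\infty$, the $F_k$ are the marginals of an entropy solution, and $13\lambda\leq\min(\beta,\theta,\lambda_0)$.
\item[(b)] $N=\infty$, the $F_k$ solve~\eqref{hierarchy} in the sense of distributions with zero initial data, and $\int_0^TZ(t,4\lambda)\,dt<\infty$.
\end{itemize}
Then
\[
\int_0^TZ(t,\lambda)\,dt\leq T\,Z(0,2\lambda).
\]
\end{proposition}

Case (a) gives bounds uniform in $N$, whether or not the data are chaotic. Case (b) gives uniqueness for the Vlasov hierarchy.

\subsection{Entropy solutions}\label{entropysec}
Since $L_k$ is antisymmetric and $L_ke_k=0$, one formally has $\int e^{\mu e_k}|g|^{q-2}g\,L_kg=0$. For rough $K$, one side of this identity is built into the notion of solution. We keep the definition of~\cite[Section~2.4]{BJS}, except that the Gaussian moment is only required to be finite.

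Fix $\beta,\lambda_0>0$, independent of $N$. An entropy solution is a symmetric probability density $f_N\in L^\infty([0,1]\times D^N)$ that solves~\eqref{liouville} in the sense of distributions with initial value $f_N^0\in L^\infty$, and has two further properties. First,
\[
\sup_{0\leq t\leq1}\int_{D^N}e^{\beta|v|^2}f_N(t)<\infty .
\]
Second, for $t\leq1$, $1<q<\infty$ and $\mu<\lambda_0$, each marginal $F_k=f_{k,N}$ satisfies
\begin{equation}\label{entropy}
\liminf_{\eps\to0}\int_0^t\!\int_{D^k}e^{\mu e_k}\,|F_k^\eps|^{q-2}F_k^\eps\,(L_kF_k)^\eps\geq0.
\end{equation}
Here $g^\eps=\eta_\eps^{\otimes k}\star g$ for some smooth mollifier $\eta_\eps$ on $D$ whose support shrinks to the origin. We use~\eqref{entropy} exactly as written, with $\mu$ constant in time.

\section{Proof of the main results}\label{proofs}

\subsection{Two H\"older inequalities}
Let $m\geq q$ and $\mu>0$. The conjugate exponent $m'$ is at most $p$, so $\|K\|_{L^{m'}}\leq\|K\|_{L^p}$. Writing $Kg=Ke^{-\mu|v_{k+1}|^2/m}\cdot g\,e^{\mu|v_{k+1}|^2/m}$, we get
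\begin{equation}\label{holder1}
|B_ig|^m\leq\Big(\frac{\pi m}{\mu}\Big)^{\frac{d(m-1)}2}\|K\|_{L^p}^m\int_D|g|^m\,e^{\mu|v_{k+1}|^2}\,dz_{k+1}.
\end{equation}

Next, let $k\leq N<\infty$. Since $\phi\geq0$ and the exponential is convex,
\[
\int_{\Pi^{dk}}e^{\frac\theta N\sum_{i\neq j}\phi(x_i-x_j)}
\leq\frac1k\sum_{i\leq k}\int_{\Pi^{dk}}\prod_{j\neq i}e^{\theta\phi(x_i-x_j)}
=\Theta^{k-1}\leq\Theta^k.
\]
Suppose that $6\lambda\leq\theta$. The Cauchy-Schwarz inequality, applied to the product of $|g|^qe^{6\lambda|v|^2}$ and $e^{3\lambda(e_k-2|v|^2)}$, gives
\begin{equation}\label{holder2}
\int_{D^k}|g|^q\,e^{3\lambda e_k}\leq A^k\Big(\int_{D^k}|g|^{2q}\,e^{12\lambda|v|^2}\Big)^{1/2},
\end{equation}
where $A^2=e^{6\lambda}(\pi/6\lambda)^{d/2}\,\Theta$.

\subsection{Regularizing the BBGKY and Vlasov hierarchies}
This subsection only serves to justify the computation in the next one, and its constants may depend on $k$ and $N$. Fix $k$ and let $\X=L^q(D^k,e^{3\lambda e_k})$. In case (a) we use the mollifier of~\eqref{entropy}. In case (b) we take $\eta_\eps(x,v)=\eps^{-3d}\eta(x/\eps,v/\eps^2)$ for a standard mollifier $\eta$.

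\begin{lemma}\label{regul}
In both cases of Proposition~\ref{stability}, the following hold.
\begin{itemize}
\item[(i)] The mollifications of $F_k$ and $B_iF_{k+1}$ converge to these functions in $L^q(0,T;\X)$. Also $F_k^\eps(t)\to F_k(t)$ in $\X$ for $t=0$ and for a.e.~$t$.
\item[(ii)] For fixed $\eps$, these mollifications, their derivatives in $(x,v)$, and $(L_kF_k)^\eps$ belong to $L^q(0,T;\X)$.
\item[(iii)] Inequality~\eqref{entropy} holds for $t\leq T$ and $\mu\leq2\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mu<\mu'$, convolution with a kernel $\kappa$ supported in a fixed ball maps $L^m(e^{\mu'|v|^2})$ to $L^m(e^{\mu|v|^2})$, with norm at most $C\|\kappa\|_{L^1}$. By density, the mollifications of a function in the first space converge in the second.

In case (a), $f_N(t)$ is bounded in $L^{2q}(e^{\beta|v|^2})$ uniformly in $t$. So are all the $F_k$ and $B_iF_{k+1}$, by~\eqref{holder1} with $m=2q$ and by the same inequality with $K$ replaced by $1$. Since $12\lambda<\beta$, (i) and (ii) hold with $L^{2q}(e^{12\lambda|v|^2})$ in place of $\X$. For the terms $K(x_i-x_j)F_k$ in $L_kF_k$, we use H\"older's inequality inside the convolution. This space embeds in $\X$ by~\eqref{holder2}, and (iii) holds by definition.

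In case (b), $e_k=k+|v|^2$. The functions $F_k$ and, by~\eqref{holder1}, $B_iF_{k+1}$ lie in $L^q(e^{4\lambda|v|^2}dt\,dz)$, which gives (i) and (ii). For (iii) we use the usual commutator identity, as in~\cite{DL}:
\[
(L_kF_k)^\eps=L_kF_k^\eps-\kappa_\eps\star F_k,\qquad
\kappa_\eps=\sum_{i\leq k}v_i\cdot\nabla_{x_i}\eta_\eps^{\otimes k}.
\]
The first term contributes zero to~\eqref{entropy}, because the weight does not depend on $x$. The second contributes $O(\eps)$, because $\|\kappa_\eps\|_{L^1}=O(\eps)$.
\end{proof}

\subsection{The key lemma}
For $\mu\leq2\lambda$ we have
\[
\partial_\mu Z(t,\mu)=\sum_kr^k\int_{D^k}e_k\,|F_k(t)|^q\,e^{\mu e_k}\leq\lambda^{-1}Z(t,3\lambda).
\]
This is integrable in time, by Lemma~\ref{regul} in case (a), where the sum is finite, and by assumption in case (b).

\begin{lemma}\label{key}
In both cases of Proposition~\ref{stability}, for a.e.\ $t\leq T$ and all $\mu\in[\lambda,2\lambda]$,
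\begin{equation}\label{transport}
Z(t,\mu)\leq Z(0,\mu)+c\int_0^t\partial_\mu Z(s,\mu)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=F_k^\eps$, $b_i=(1-k/N)(B_iF_{k+1})^\eps$ and $w=e^{\mu e_k}$, so that $\nabla_{v_i}w=2\mu v_iw$. We mollify~\eqref{hierarchy}, multiply by $q\,w|g|^{q-2}g$ and integrate by parts in $v$, which Lemma~\ref{regul}(ii) allows. This gives
\[
\begin{split}
&\frac{d}{dt}\int w|g|^q+q\int w|g|^{q-2}g\,(L_kF_k)^\eps\\
&\quad=-q(q-1)\nu\sum_{i\leq k}\int w|g|^{q-2}\Big(\nabla_{v_i}g+\frac{2\mu v_ig}{q-1}\Big)\cdot\Big(\nabla_{v_i}g-\frac{b_i}{\nu}\Big).
\end{split}
\]
For any three vectors, completing the square shows that
\[
-(\xi+\xi_1)\cdot(\xi-\xi_2)\leq\tfrac14|\xi_1+\xi_2|^2\leq\tfrac12\big(|\xi_1|^2+|\xi_2|^2\big).
\]
Using also $|g|^{q-2}|b_i|^2\leq|g|^q+|b_i|^q$ and $k+|v|^2\leq e_k$, we bound the right-hand side above by
\begin{multline*}
\sum_{i\leq k}\int w\Big(\frac{q\,\sigma^2\mu^2}{q-1}\,|v_i|^2|g|^q+\frac{q(q-1)}{\sigma^2}\,|g|^{q-2}|b_i|^2\Big)\\
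\leq c_1\int w\Big(e_k|g|^q+\sum_{i\leq k}|b_i|^q\Big).
\end{multline*}
We integrate in time and let $\eps\to0$. By Lemma~\ref{regul}(i) and (iii), for $t$ outside a null set independent of $\mu$,
\[
\int w|F_k(t)|^q\leq\int w|F_k(0)|^q+c_1\int_0^t\!\int w\Big(e_k|F_k|^q+\sum_{i\leq k}|B_iF_{k+1}|^q\Big).
\]
Since $\phi\geq0$, we have $e_k+|v_{k+1}|^2\leq e_{k+1}$ and $k\leq e_{k+1}$. Hence~\eqref{holder1} with $m=q$ gives
\[
\sum_{i\leq k}\int_{D^k}w\,|B_iF_{k+1}|^q\leq c_2\int_{D^{k+1}}e_{k+1}\,|F_{k+1}|^q\,e^{\mu e_{k+1}}.
\]
Multiplying by $r^k$ and summing over $k$ yields~\eqref{transport}.
\end{proof}

\subsection{Proof of Proposition~\ref{stability}}
We follow the characteristic $\mu(t)=2\lambda-ct$, which stays in $[\lambda,2\lambda]$ up to time $T$. For a.e.~$s$,
\[
Z(s,\mu(T))=Z(s,\mu(s))-c\int_s^T\partial_\mu Z(s,\mu(t))\,dt.
\]
We integrate in $s$, exchange the integrals and apply~\eqref{transport}:
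\[
\begin{split}
\int_0^TZ(s,\mu(T))\,ds&=\int_0^T\Big(Z(t,\mu(t))-c\int_0^t\partial_\mu Z(s,\mu(t))\,ds\Big)dt\\
&\leq\int_0^TZ(0,\mu(t))\,dt.
\end{split}
\]
Since $Z$ is nondecreasing in $\mu$, the proposition follows.\qed

\subsection{Proof of Theorem~\ref{main}}\mbox{}

\smallskip
\noindent 1) {\em Uniform bounds.} Take $\lambda=\frac1{13}\min(\beta,\theta,\lambda_0)$. By~\eqref{holder2} and~\eqref{data},
\[
\int_{D^k}|f^0_{k,N}|^q\,e^{2\lambda e_k}\leq\big(A\,M^{q-1/2}\,V^{1/2}\big)^k.
\]
With $1/r=2A\,M^{q-1/2}V^{1/2}$, this gives $Z(0,2\lambda)\leq1$ for every $N$. Set $T^*=\min(1,\lambda/c)$. For $T\leq T^*$, case (a) of Proposition~\ref{stability} shows that
\begin{equation}\label{bound}
\int_0^T\!\int_{D^k}|f_{k,N}|^q\,e^{\lambda|v|^2}\leq r^{-k}\qquad\text{for all }k\leq N.
\end{equation}

\medskip
\noindent 2) {\em Passing to the limit.} From any subsequence we can extract another along which, for every $k$, $f_{k,N}$ converges weakly in $L^q(e^{\lambda|v|^2}dt\,dz)$. The limits $\bar f_k$ also satisfy~\eqref{bound}. For $\psi\in C_c^\infty([0,T)\times D^k)$, the weak form of~\eqref{hierarchy} reads
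\begin{multline*}
\int f^0_{k,N}\,\psi(0)+\int_0^T\!\int f_{k,N}\,(\partial_t+L_k+\nu\Delta_v)\psi\\
+\Big(1-\frac kN\Big)\sum_{i\leq k}\int_0^T\!\int B_if_{k+1,N}\cdot\nabla_{v_i}\psi=0.
\end{multline*}
Since $K\in L^{q'}$, the force term in $L_k\psi$ is $O(1/N)$ in $L^{q'}$. By~\eqref{holder1}, $B_i$ is a bounded linear map between the weighted spaces, hence weakly continuous. Therefore $(\bar f_k)$ solves the Vlasov hierarchy with initial data $(f^0)^{\otimes k}$.

\medskip
\noindent 3) {\em Identifying the limit.} We first check that $f$ keeps a Gaussian moment. By~\eqref{data} and weak convergence, $\int e^{\beta|v|^2}f^0\leq V$. Let $E=K\star\rho$ and
\[
h=e^{a(t)(1+|v|^2)},\qquad a(t)=\beta e^{-\omega t},\qquad \omega=\|E\|_{L^\infty}+2d\nu+4\beta\nu.
\]
Then $(\partial_t+E\cdot\nabla_v+\nu\Delta_v)h\leq0$, and the same holds for $\chi(h)$ if $\chi$ is smooth, concave and nondecreasing. If $\chi$ is also constant near $+\infty$, we may test~\eqref{vfp} against $\chi(h)$, because $f$ has constant mass. Letting $\chi$ increase to the identity gives $\int h(t)f(t)\leq e^\beta V$.

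Now $F_k=\bar f_k-f^{\otimes k}$ solves the Vlasov hierarchy with zero initial data. Take $4\lambda'=\min(\lambda,a(T))$. Since $f$ is bounded, the last estimate and~\eqref{bound} provide a constant $C$ such that
\[
\int_0^T\!\int_{D^k}|F_k|^q\,e^{4\lambda'(k+|v|^2)}\leq C^k\qquad\text{for all }k.
\]
Case (b) of Proposition~\ref{stability} thus applies with $\lambda'$ and $r'=1/(2C)$. It shows that all the $F_k$ vanish on an interval $[0,\tau]$ with $\tau>0$. By the equation, each $F_k$ is continuous in time with values in distributions, so we can start again from time $\tau$ with the same constants. After finitely many steps, $\bar f_k=f^{\otimes k}$ on $[0,T]$. The limit does not depend on the subsequence, so the whole sequence converges.\qed

\end{document}
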